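\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[mathscr]{euscript}
\usepackage{xcolor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\cb}[1]{{\color{blue} #1}}
\DeclareMathOperator{\tr}{tr}

\title[A spectral proof of the metastable $\Gamma$-expansion]
{A spectral proof of the $\Gamma$-expansion of the level two large
deviations rate functional of non-reversible finite-state Markov
chains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\ms I_n$, $n\ge 1$, be the level two large deviations rate
functionals of a sequence of Markov chains on a fixed finite
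set. Landim proved, without assuming reversibility, that at each
metastable time-scale $\theta^{(p)}_n$ the functional
$\theta^{(p)}_n \ms I_n$ $\Gamma$-converges to the rate functional of
the reduced chain. We give a short proof of this theorem. The identity
$\det(1+AB)=\det(1+BA)$, applied to a limit of resolvents, shows that
the principal eigenvalue of the accelerated generator, perturbed by a
potential, converges. The theorem then follows by convex duality. The
only input from metastability is the property which defines the
reduced chains.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Let $\cb{(X^{(n)}_t : t\ge 0)}$, $n\ge 1$, be irreducible
continuous-time Markov chains on one finite set $V$, with jump rates
$\cb{R_n(x,y)}$ and generators
\begin{equation*}
\cb{(\ms L_n f)(x)} \;=\; \sum_{y\in V} R_n(x,y)\,[\,f(y)-f(x)\,]\;.
\end{equation*}
By a theorem of Donsker and Varadhan \cite{dv75}, the probability that
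the occupation measure $t^{-1}\int_0^t \delta_{X^{(n)}_s}\,ds$ is close
to a given measure $\mu$ decays as $\exp\{-t\,\ms I_n(\mu)\}$, where
\begin{equation}
\label{dv}
\cb{\ms I_n(\mu)} \;:=\; \sup_{H\colon V\to\bb R}\; -\sum_{x\in V}
\mu(x)\, e^{-H(x)}\,(\ms L_n e^H)(x)\;.
\end{equation}

Suppose that the rates converge. If the limiting chain has several
closed classes, its rate functional vanishes on a whole simplex of
measures, and longer times are needed to tell these measures apart.
Under a comparability hypothesis on the rates, there is a finite family
of increasing time-scales
$\theta^{(1)}_n,\dots,\theta^{(\mf q)}_n$ at each of which
$X^{(n)}_t$ moves among certain wells like a Markov chain
$\bb X^{(p)}_t$ \cite{bl11, lx16, llm18, bgl24}. Landim \cite{l23}
proved that $\theta^{(p)}_n\ms I_n$ $\Gamma$-converges to a functional
$\ms I^{(p)}$, the rate functional of $\bb X^{(p)}_t$ transported to
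$V$. This is summarised by writing
\begin{equation*}
\ms I_n \;=\; \ms I^{(0)} \;+\; \sum_{p=1}^{\mf q}
\frac{1}{\theta^{(p)}_n}\,\ms I^{(p)}\;.
\end{equation*}
Expansions of this kind had been found for reversible diffusions by Di
Ges\`u and Mariani \cite{gm17}, and for reversible finite chains by
Bertini, Gabrielli and Landim \cite{bgl24}.

Without reversibility the supremum \eqref{dv} is not explicit, and the
difficulty lies in the $\Gamma-\limsup$. In \cite{l23} the recovery
sequence is assembled from stationary states of trace processes,
reflected at each communication class of $\bb X^{(p)}_t$ and then
tilted. Kim and Landim \cite{kl24} use this sequence to treat
currents, and Landim and Maura \cite{lm26} tilt the dynamics in a
similar way for diffusions on the circle. Choi \cite{c24} deduced the
$\Gamma$-convergence from the resolvent condition of \cite{lms25} when
the reduced chain is irreducible. Recently, Kim and Seo \cite{ks26}
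gave a general resolvent argument, which also applies to jump processes
and allows reducible reduced chains. They construct invariant measures
of tilted dynamics, one communication class at a time, and combine them
by convexity.

We give a proof in which no dynamics is traced, reflected or tilted,
and in which the reducible case needs no separate treatment. The
Legendre transform of $\theta^{(p)}_n\ms I_n$ at a function $f$ is the
principal eigenvalue of $\theta^{(p)}_n\ms L_n+f$. We show that every
limit of the resolvents of $\theta^{(p)}_n\ms L_n$ factors through the
set of wells. By the identity $\det(1+AB)=\det(1+BA)$, the normalised
characteristic polynomial of $\theta^{(p)}_n\ms L_n+f$ then converges
to that of the reduced generator plus the average of $f$ over each
well. Hence the principal eigenvalues converge, whether or not the
reduced chain is irreducible, and duality yields both halves of the
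$\Gamma$-convergence.

The tools are classical. The eigenvalue formula is due to Donsker and
Varadhan \cite{dv75b}, and the continuity of the Legendre transform
under $\Gamma$-convergence to Wijsman \cite{w66}; we reprove what we
need of both. Koresski \cite{k26} identifies the $\Gamma$-limit of the
unaccelerated rate functional of diffusions on the circle with the
Legendre transform of the limiting principal eigenvalue. The use of
resolvents follows \cite{lms25, c24, ks26}, and Lemma \ref{l1} below is
a weak form, for resolvents, of the description of the transition
probabilities in \cite{bgl24}. The new step is the passage from
resolvents to eigenvalues through determinants. It is
finite-dimensional, so it does not replace the arguments of
\cite{lm26, ks26} for diffusions.

\section{Notation and Results}
\label{sec2}

For a finite set $W$, let $\cb{\ms P(W)}$ be the simplex of probability
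measures on $W$. Measures are row vectors, functions are column
vectors, and $\mu(f)=\sum_x\mu(x)f(x)$. A scalar stands for the
corresponding multiple of the identity matrix, and $\cb{D_f}$ for the
diagonal matrix with entries $f(x)$. For a Markov generator $L$ on $W$,
possibly reducible, $\cb{I_L}$ is the functional \eqref{dv} with $W$,
$L$ in place of $V$, $\ms L_n$. It is finite, non-negative, convex and
lower semicontinuous on $\ms P(W)$, and $I_{\theta L}=\theta I_L$ for
$\theta>0$. We write $\cb{\alpha_n\prec\beta_n}$ if
$\alpha_n/\beta_n\to0$.

Functionals $U_n\colon\ms P(V)\to[0,\infty]$ are said to
\emph{$\Gamma$-converge} to $U$ if, for every $\mu\in\ms P(V)$,
\begin{itemize}
\item[(i)] $\liminf_n U_n(\mu_n)\ge U(\mu)$ whenever $\mu_n\to\mu$;
\item[(ii)] $\limsup_n U_n(\mu_n)\le U(\mu)$ for some sequence
$\mu_n\to\mu$.
\end{itemize}

\subsection*{Main assumption}

We work under the hypotheses of \cite{l23}. The generators $\ms L_n$
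converge to a generator $\cb{\bb L^{(0)}}$, the set of edges
$\cb{E}=\{(x,y): x\neq y,\ R_n(x,y)>0\}$ does not depend on $n$, and
\begin{equation}
\label{mh}
\lim_{n\to\infty}\frac{R_n(e_1)\cdots R_n(e_k)}
{R_n(e'_1)\cdots R_n(e'_k)}\quad\text{exists in $[0,\infty]$}
\end{equation}
for all $k\ge1$ and $e_1,\dots,e_k,e'_1,\dots,e'_k\in E$. The last two
conditions serve only to guarantee that the following objects exist.

\subsection*{Tree decomposition}

We recall the objects in terms of which the theorem of \cite{l23} is
stated. Level $p$ of the tree consists of a finite set $\cb{S_p}$,
disjoint \emph{wells} $\cb{\ms V^{(p)}_j}\subset V$, $j\in S_p$,
probability measures $\cb{\pi^{(p)}_j}$ with support $\ms V^{(p)}_j$, a
time-scale $\cb{\theta^{(p)}_n}$, and a Markov chain
$\cb{\bb X^{(p)}_t}$ on $S_p$ with generator $\cb{\bb L^{(p)}}$. It is
convenient to start from a level $0$, with $S_0=V$,
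$\ms V^{(0)}_x=\{x\}$, $\pi^{(0)}_x=\delta_x$, $\theta^{(0)}_n=1$ and
generator $\bb L^{(0)}$.

Given level $p$, let $\cb{\mf R^{(p)}_i}$, $i\in S_{p+1}$, be the
closed irreducible classes of $\bb X^{(p)}_t$, and let
$\cb{M^{(p)}_i}$ be the stationary state carried by
$\mf R^{(p)}_i$. Set
\begin{equation}
\label{rec}
\ms V^{(p+1)}_i \;:=\; \bigcup_{j\in\mf R^{(p)}_i}\ms V^{(p)}_j\;,
\qquad
\pi^{(p+1)}_i \;:=\; \sum_{j\in\mf R^{(p)}_i} M^{(p)}_i(j)\,
\pi^{(p)}_j\;.
\end{equation}
If there is only one class, the recursion stops and $\cb{\mf q}:=p$.
Otherwise, level $p+1$ is completed by a time-scale
$\theta^{(p+1)}_n\succ\theta^{(p)}_n$ and a chain $\bb X^{(p+1)}_t$,
with non-zero generator, defined by the following property: the label
of the well which contains $X^{(n)}_{t\theta^{(p+1)}_n}$ converges to
$\bb X^{(p+1)}_t$ in finite-dimensional distributions.

In particular, for $0\le p\le\mf q$, $j,k\in S_p$,
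$x\in\ms V^{(p)}_j$ and $t>0$,
\begin{equation*}
\lim_{n\to\infty}
\mb P_{\!x}\big[\,X^{(n)}_{t\theta^{(p)}_n}\in\ms V^{(p)}_k\,\big]
\;=\; \mb P_{\!j}\big[\,\bb X^{(p)}_t=k\,\big]\;.
\end{equation*}
(For $p=0$ this holds because $\ms L_n\to\bb L^{(0)}$.) Introduce the
resolvents
\begin{equation*}
\cb{G^{(p)}_n} \;:=\; \big(1-\theta^{(p)}_n\ms L_n\big)^{-1}\;,\qquad
\cb{\bb G^{(p)}} \;:=\; \big(1-\bb L^{(p)}\big)^{-1}\;.
\end{equation*}
Since $(1-L)^{-1}=\int_0^\infty e^{-t}e^{tL}\,dt$ for every generator
$L$, these matrices are stochastic and, by dominated convergence,
\begin{equation}
\label{H}
\lim_{n\to\infty} G^{(p)}_n\big(x,\ms V^{(p)}_k\big)
\;=\; \bb G^{(p)}(j,k)\;,\qquad j,k\in S_p\;,\;\; x\in\ms V^{(p)}_j\;.
\end{equation}

\subsection*{The $\Gamma$-expansion}

Define $\ms I^{(p)}\colon\ms P(V)\to[0,\infty]$ by
\begin{equation*}
\cb{\ms I^{(p)}(\mu)} \;:=\;
\begin{cases}
I_{\bb L^{(p)}}(\omega) & \text{if }
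\mu=\sum_{j\in S_p}\omega_j\,\pi^{(p)}_j
\text{ with }\omega\in\ms P(S_p)\;,\\
+\infty & \text{otherwise}\;.
\end{cases}
\end{equation*}
As the wells are disjoint, $\omega\mapsto\sum_j\omega_j\pi^{(p)}_j$ is
an affine homeomorphism from $\ms P(S_p)$ onto a compact convex
set. Thus $\ms I^{(p)}$ is well defined, convex and lower
semicontinuous.

\begin{theorem}[Landim \cite{l23}]
\label{mt}
For every $0\le p\le\mf q$, the sequence $\theta^{(p)}_n\ms I_n$
$\Gamma$-converges to $\ms I^{(p)}$.
\end{theorem}

The case $p=0$ is a separate proposition in \cite{l23}; here it is
covered by the same argument as the other levels. The proof uses nothing about the
tree except \eqref{rec}, \eqref{H} and the relation
$\theta^{(p)}_n\prec\theta^{(p+1)}_n$.

\subsection*{Organisation of the paper}

Section \ref{sec3} establishes the convergence of the principal
eigenvalues, and Section \ref{sec4} deduces Theorem \ref{mt}. Appendix
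\ref{secA} recalls the Donsker--Varadhan eigenvalue formula. Appendix
\ref{secB} is not part of the proof. It derives the existence of a tree
satisfying \eqref{H} directly from \eqref{mh}, so that no result of the
theory of metastability need be taken on trust.

\section{The principal eigenvalue}
\label{sec3}

For a real square matrix $A$ with non-negative off-diagonal entries,
let $\cb{\lambda(A)}$ be the largest real part of an eigenvalue. By the
Perron--Frobenius theorem, recalled in Appendix \ref{secA},
$\lambda(A)$ is itself an eigenvalue.

Fix $0\le p\le\mf q$. For a function $f$ on $V$, let
$\cb{\bar f(j)}:=\pi^{(p)}_j(f)$, $j\in S_p$, and, if $f$ is real,
\begin{equation*}
\cb{\Lambda_n(f)} \;:=\; \lambda\big(\theta^{(p)}_n\ms L_n+D_f\big)\;,
\qquad
\cb{\Lambda(f)} \;:=\; \lambda\big(\bb L^{(p)}+D_{\bar f}\big)\;.
\end{equation*}
Apply Lemma \ref{lA} to the generators $\theta^{(p)}_n\ms L_n$ and
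$\bb L^{(p)}$. Since $\omega(\bar f)=\mu(f)$ for
$\mu=\sum_j\omega_j\pi^{(p)}_j$, we get
\begin{equation}
\label{leg}
\Lambda_n(f) = \max_{\mu\in\ms P(V)}
\big\{\mu(f)-\theta^{(p)}_n\ms I_n(\mu)\big\}\;,\quad
\Lambda(f) = \max_{\mu\in\ms P(V)}
\big\{\mu(f)-\ms I^{(p)}(\mu)\big\}\;.
\end{equation}
In particular, $\Lambda_n$ and $\Lambda$ are $1$-Lipschitz for the
supremum norm. They vanish at $f=0$. The aim of this section is the
following result.

\begin{proposition}
\label{p1}
The functions $\Lambda_n$ converge to $\Lambda$, uniformly on bounded
subsets of $\bb R^V$.
\end{proposition}

We need two lemmata. The first says that, past the time-scale of level
$p-1$, the chain is in equilibrium inside the wells of level $p$.

\begin{lemma}
\label{l1}
Let $\beta_n>0$ satisfy $\beta_n\succ\theta^{(r)}_n$ for all
$0\le r<p$. Then each row of each limit point of the matrices
$(1-\beta_n\ms L_n)^{-1}$ is a convex combination of the measures
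$\pi^{(p)}_j$, $j\in S_p$.
\end{lemma}

\begin{proof}
Fix $x\in V$, let $\nu_n=\delta_x(1-\beta_n\ms L_n)^{-1}\in\ms P(V)$,
and pass to a subsequence along which $\nu_n\to\nu$. Since
$\beta_n\nu_n\ms L_n=\nu_n-\delta_x$, for $r<p$,
\begin{equation}
\label{inv}
\nu_nG^{(r)}_n-\nu_n \;=\; \theta^{(r)}_n\,\nu_n\,\ms L_n\,G^{(r)}_n
\;=\; \frac{\theta^{(r)}_n}{\beta_n}\,(\nu_n-\delta_x)\,G^{(r)}_n
\;\longrightarrow\;0\;.
\end{equation}

We show by induction on $r\le p$ that $\nu=\sum_j\omega_j\pi^{(r)}_j$
for some $\omega\in\ms P(S_r)$. This is trivial for $r=0$. Suppose that
it holds for some $r<p$. Then $\nu$ gives mass $\omega_j$ to
$\ms V^{(r)}_j$ and no mass to the complement of these wells. Evaluating
\eqref{inv} at the set $\ms V^{(r)}_k$ and using \eqref{H} gives
$\sum_j\omega_j\,\bb G^{(r)}(j,k)=\omega_k$ for all $k$, that is,
$\omega\,\bb L^{(r)}=0$. Being stationary, $\omega$ is a convex
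combination of the measures $M^{(r)}_i$. By \eqref{rec}, $\nu$ is a
convex combination of the measures $\pi^{(r+1)}_i$.
\end{proof}

\begin{lemma}
\label{l2}
For every $g\colon V\to\bb C$,
\begin{equation*}
\lim_{n\to\infty}
\frac{\det\big(D_g-\theta^{(p)}_n\ms L_n\big)}
{\det\big(1-\theta^{(p)}_n\ms L_n\big)}
\;=\; \frac{\det\big(D_{\bar g}-\bb L^{(p)}\big)}
{\det\big(1-\bb L^{(p)}\big)}\;\cdot
\end{equation*}
\end{lemma}

\begin{proof}
Let $h=g-1$, so that $\bar h=\bar g-1$. The two quotients are equal to
$\det(1+D_hG^{(p)}_n)$ and $\det(1+D_{\bar h}\bb G^{(p)})$,
respectively. As stochastic matrices form a compact set, it suffices to
consider a subsequence along which $G^{(p)}_n$ converges.

Let $\cb{\Pi}$ be the $S_p\times V$ matrix whose rows are the measures
$\pi^{(p)}_j$. By Lemma \ref{l1}, the limit of $G^{(p)}_n$ has the form
$K\,\Pi$ for a stochastic $V\times S_p$ matrix $K$. The entry $K(x,k)$
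is the mass which row $x$ of $K\,\Pi$ gives to $\ms V^{(p)}_k$. Hence,
by \eqref{H}, $K(x,k)=\bb G^{(p)}(j,k)$ for all $x$ in the support of
$\pi^{(p)}_j$, and therefore $\Pi D_hK=D_{\bar h}\bb G^{(p)}$. Since
$\det(1+AB)=\det(1+BA)$ for rectangular matrices,
\begin{equation*}
\det\big(1+D_hG^{(p)}_n\big)\;\longrightarrow\;\det(1+D_hK\,\Pi)
\;=\;\det(1+\Pi D_hK)\;=\;\det\big(1+D_{\bar h}\bb G^{(p)}\big)\;.
\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
The functions are uniformly Lipschitz, so pointwise convergence is
enough. Fix $f\colon V\to\bb R$, and denote by $P_n(z)$, $P(z)$ the two
quotients of Lemma \ref{l2} for $g=z-f$, $z\in\bb C$. They are non-zero
multiples of the characteristic polynomials of
$\theta^{(p)}_n\ms L_n+D_f$ and $\bb L^{(p)}+D_{\bar f}$. Their degrees
are at most $|V|$, so the pointwise convergence $P_n\to P$ is locally
uniform on $\bb C$.

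The sequence $\Lambda_n(f)$ is bounded by $\|f\|_\infty$ and
$P_n(\Lambda_n(f))=0$. Its limit points are therefore real zeros of
$P$, whence $\limsup_n\Lambda_n(f)\le\Lambda(f)$. On the other hand, by
Hurwitz's theorem, the zero $\Lambda(f)$ of $P$ is the limit of zeros
$z_n$ of $P_n$. As $\Lambda_n(f)\ge\operatorname{Re}z_n$, we obtain
$\liminf_n\Lambda_n(f)\ge\Lambda(f)$.
\end{proof}

\section{Proof of Theorem \ref{mt}}
\label{sec4}

Fix $0\le p\le\mf q$ and $\mu\in\ms P(V)$, and write
$U_n=\theta^{(p)}_n\ms I_n$.

\smallskip\noindent{\bf $\Gamma-\liminf$.}
Let $\mu_n\to\mu$. By \eqref{leg} and Proposition \ref{p1}, for every
$f\colon V\to\bb R$,
\begin{equation*}
U_n(\mu_n)\;\ge\;\mu_n(f)-\Lambda_n(f)\;\longrightarrow\;
\mu(f)-\Lambda(f)\;.
\end{equation*}
By \eqref{leg}, $\Lambda$ is the Legendre transform of $\ms I^{(p)}$,
extended by $+\infty$ to $\bb R^V$. A proper convex lower
semicontinuous function equals its double transform
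\cite[Theorem 12.2]{r70}. Hence the supremum over $f$ of the
right-hand side is $\ms I^{(p)}(\mu)$, which proves (i).

\smallskip\noindent{\bf $\Gamma-\limsup$.}
We may suppose that $\ms I^{(p)}(\mu)<\infty$. By Proposition \ref{p1},
there is a sequence $b_n\to\infty$ which grows so slowly that
\begin{equation*}
\varepsilon_n\;:=\;\sup_{\|f\|_\infty\le b_n}
\big|\,\Lambda_n(f)-\Lambda(f)\,\big|\;\longrightarrow\;0\;.
\end{equation*}
Let $\mu_n$ minimise $\nu\mapsto U_n(\nu)+b_n\|\nu-\mu\|_1$ on
$\ms P(V)$. By the minimax theorem \eqref{mm} and by \eqref{leg},
\begin{align*}
U_n(\mu_n)+b_n\|\mu_n-\mu\|_1
\;&=\;\min_{\nu\in\ms P(V)}\,\sup_{\|f\|_\infty\le b_n}
\big\{U_n(\nu)+\mu(f)-\nu(f)\big\}\\
&=\;\sup_{\|f\|_\infty\le b_n}\big\{\mu(f)-\Lambda_n(f)\big\}
\;\le\;\ms I^{(p)}(\mu)+\varepsilon_n\;.
\end{align*}
Both terms on the left-hand side are non-negative and
$b_n\to\infty$. Therefore $\mu_n\to\mu$ and
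$\limsup_nU_n(\mu_n)\le\ms I^{(p)}(\mu)$, which proves (ii). \qed

\appendix

\section{The rate function}
\label{secA}

We use two standard theorems, neither of which involves irreducibility.

\smallskip\noindent{\it Perron--Frobenius.} If a real square matrix $A$
has non-negative off-diagonal entries, then $\nu A=\lambda(A)\,\nu$ for
some probability vector $\nu$. This is \cite[Theorem 8.3.1]{hj13},
applied to the transpose of $A+c$ for large $c$.

\smallskip\noindent{\it Minimax} \cite{s58}. Let $C$, $C'$ be convex
subsets of Euclidean spaces, with $C$ compact. If
$F\colon C\times C'\to\bb R$ is convex and lower semicontinuous in the
first variable, and concave and continuous in the second, then
\begin{equation}
\label{mm}
\min_{C}\,\sup_{C'}F\;=\;\sup_{C'}\,\min_{C}F\;.
\end{equation}

The next formula is that of \cite{dv75b}. We include the proof to make
clear that it holds for reducible chains.

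\begin{lemma}
\label{lA}
For every generator $L$ on a finite set $W$ and every
$f\colon W\to\bb R$,
\begin{equation*}
\lambda(L+D_f)\;=\;\max_{\mu\in\ms P(W)}\big\{\mu(f)-I_L(\mu)\big\}\;.
\end{equation*}
\end{lemma}

\begin{proof}
Let $A=L+D_f$. The expression $\mu(e^{-H}Ae^H)$ is linear in $\mu$ and
convex in $H$, and its infimum over $H$ is $\mu(f)-I_L(\mu)$. By
\eqref{mm} applied to its negative, the right-hand side is equal to
\begin{equation*}
\ell\;:=\;\inf_{u>0}\,\max_{x\in W}\,\frac{(Au)(x)}{u(x)}\;\cdot
\end{equation*}
If $u>0$ and $Au\le zu$, integration against the Perron--Frobenius
vector $\nu$ gives $\lambda(A)\le z$. Thus
$\lambda(A)\le\ell$. Conversely, if $z>\lambda(A)$, the function
$u=\int_0^\infty e^{-zt}e^{tA}\mb 1\,dt$ is positive and
$Au=zu-\mb 1$. Thus $\ell\le z$.
\end{proof}

\section{Existence of the tree}
\label{secB}

The tree is part of the data of Theorem \ref{mt}, and its existence is
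known \cite{lx16, llm18, bgl24}. We show here that the one property we
used, \eqref{H}, can also be obtained from Lemmata \ref{l1} and
\ref{l2}. The idea of reading time-scales from the forest expansion of
the characteristic polynomial goes back to Wentzell \cite{w72}; see
also \cite{gc17}, and \cite{agp26} for the stationary state. The last
step is the classical argument for pseudo-resolvents.

\begin{proposition}
\label{pB}
Let $p\ge1$. Suppose that the levels $0,\dots,p-1$ have been
constructed and satisfy \eqref{H}, and that $m:=|S_p|\ge2$. Then
\eqref{H} holds at level $p$ for some time-scale
$\theta_n\succ\theta^{(p-1)}_n$ and some generator $\bb L\neq0$ on
$S_p$.
\end{proposition}

A non-zero generator on $S_p$ has fewer than $m$ closed classes, so the
recursion terminates.

\begin{proof}
Consider spanning forests of $(V,E)$ with edges oriented towards the
roots, and weigh each by the product of its rates. Let $c_n(k)>0$ be
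the total weight of the forests with $k$ roots, $1\le k\le|V|$, and let
$c_n(k;x,y)$ be the weight of those in which $y$ is the root of the
tree containing $x$. The matrix-forest theorem \cite{ca02} states that,
for $z>0$,
\begin{equation}
\label{for}
\det(z-\ms L_n)=\sum_kc_n(k)\,z^k\;,\qquad
z\,(z-\ms L_n)^{-1}(x,y)=
\frac{\sum_kc_n(k;x,y)\,z^k}{\sum_kc_n(k)\,z^k}\;\cdot
\end{equation}
By \eqref{mh}, a quotient of two sums of products of rates, all with
the same number of factors, converges in $[0,\infty]$: divide both sums
by a term of maximal order.

\smallskip\noindent{\bf Step 1: the time-scale.}
Let $a_n(k)=c_n(k)/c_n(m)$. For $\theta>0$, the polynomial
\begin{equation*}
P_{n,\theta}(z)\;:=\;\sum_ka_n(k)\,\theta^{m-k}z^k
\end{equation*}
is the multiple of $\det(z-\theta\ms L_n)$ in which $z^m$ has
coefficient $1$. The polynomial $\det(z-\bb L^{(p-1)})$ vanishes at the
origin to order exactly $m$, the number of closed classes. Hence, by
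Lemma \ref{l2} at level $p-1$ with $g\equiv z$, each sequence
$a_n(k)(\theta^{(p-1)}_n)^{m-k}$ has a finite limit, which is $0$ for
$k<m$. Set
\begin{equation*}
1/\theta_n\;:=\;\max_{1\le k<m}a_n(k)^{1/(m-k)}\;.
\end{equation*}
Then $\theta_n\succ\theta^{(p-1)}_n$, and so
$a_n(k)\theta_n^{m-k}\to0$ for $k>m$. For $k,l<m$, the quotient
$a_n(k)^{m-l}/a_n(l)^{m-k}$ is of the kind considered above. It follows
that the coefficients $a_n(k)\theta_n^{m-k}$, $k<m$, whose maximum is
$1$, converge. Thus $P_{n,\theta_n}$ converges to a monic polynomial
$P\neq z^m$ of degree $m$ with non-negative coefficients.

The quotients $c_n(k;x,y)/c_n(k)$ converge as well. By \eqref{for}, for
every $z>0$ the stochastic matrices
$Q_n(z)=z(z-\theta_n\ms L_n)^{-1}$ have a limit $Q(z)$. Moreover
$\tr Q(z)=zP'(z)/P(z)$, since this identity holds for $Q_n$ and
$P_{n,\theta_n}$.

\smallskip\noindent{\bf Step 2: the generator.}
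The proof of Lemma \ref{l1} uses \eqref{H} only at the levels
$r<p$. Hence $Q(z)=K(z)\,\Pi$, with $K(z)$ stochastic. The $m\times m$
stochastic matrix $q(z)=\Pi K(z)$ has the same trace as $Q(z)$, and
this trace tends to $m$ as $z\to\infty$. Therefore $q(z)\to1$. Since
$\pi^{(p)}_j>0$ on $\ms V^{(p)}_j$, also $K(z)(x,\cdot)\to\delta_j$ for
$x\in\ms V^{(p)}_j$.

The resolvent identity $(z-w)Q_n(z)Q_n(w)=zQ_n(w)-wQ_n(z)$ passes to
the limit. As the rows of $\Pi$ are linearly independent, it becomes
\begin{equation}
\label{res}
(z-w)\,K(z)\,q(w)\;=\;z\,K(w)-w\,K(z)\;.
\end{equation}
Dividing by $z$ and letting $z\to\infty$ gives
$K(w)(x,k)=q(w)(j,k)$ for $x\in\ms V^{(p)}_j$. Multiplying \eqref{res}
on the left by $\Pi$ gives
\begin{equation*}
z\,[q(z)-1]\,q(w)\;=\;w\,q(z)\,[q(w)-1]\;.
\end{equation*}
Take first $w$ so large that $q(w)$ is invertible. We see that the
generators $z[q(z)-1]$ converge, as $z\to\infty$, to a generator
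$\bb L$. For arbitrary $w>0$ the same identity now gives
$\bb L\,q(w)=w[q(w)-1]$, that is, $q(w)=w(w-\bb L)^{-1}$. Consequently
\begin{equation}
\label{Hw}
\lim_{n\to\infty}Q_n(w)\big(x,\ms V^{(p)}_k\big)
\;=\;w\,(w-\bb L)^{-1}(j,k)\;,\qquad x\in\ms V^{(p)}_j\;,
\end{equation}
which is \eqref{H} for $w=1$. Finally, $\bb L=0$ would force
$zP'(z)/P(z)\equiv m$, that is, $P=z^m$.
\end{proof}

\begin{remark}
\rm This is the tree of Section \ref{sec2}, up to the normalisation of
the time-scales. Indeed, let $\theta'_n$, $\bb L'$ be another pair as
in Proposition \ref{pB}. By Lemma \ref{l2}, $P_{n,\theta'_n}$ converges
to $\det(z-\bb L')$, which differs from $z^m$ because
$\tr\bb L'<0$. Hence $\theta'_n/\theta_n$ has a limit
$c\in(0,\infty)$. By the resolvent identity,
$Q_n(\theta_n/\theta'_n)-Q_n(1/c)\to0$, and \eqref{Hw} yields
$\bb L'=c\,\bb L$. The two pairs thus produce the same wells and
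measures at level $p+1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{agp26} D. Alberici, D. Gabrielli, G. Pallotta: The invariant
measure of multiscale Markov chains via fast arborescence
factorization. arXiv:2606.31596 (2026).

\bibitem{bl11} J. Beltr\'an, C. Landim: Metastability of reversible
finite state Markov processes. Stochastic Process. Appl. {\bf 121},
1633--1677 (2011).

\bibitem{bgl24} L. Bertini, D. Gabrielli, C. Landim: Metastable
$\Gamma$-expansion of finite state Markov chains level two large
deviations rate functions. Ann. Appl. Probab. {\bf 34}, 3820--3869
(2024).

\bibitem{ca02} P. Chebotarev, R. Agaev: Forest matrices around the
Laplacian matrix. Linear Algebra Appl. {\bf 356}, 253--274 (2002).

\bibitem{c24} K. Choi: A $\Gamma$-convergence of level-two large
deviation for metastable systems: the case of zero-range
processes. arXiv:2405.10631 (2024).

\bibitem{gm17} G. Di Ges\`u, M. Mariani: Full metastable asymptotic of
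the Fisher information. SIAM J. Math. Anal. {\bf 49}, 3048--3072
(2017).

\bibitem{dv75} M. D. Donsker, S. R. S. Varadhan: Asymptotic evaluation
of certain Markov process expectations for large time, I. Comm. Pure
Appl. Math. {\bf 28}, 1--47 (1975).

\bibitem{dv75b} M. D. Donsker, S. R. S. Varadhan: On a variational
formula for the principal eigenvalue for operators with maximum
principle. Proc. Nat. Acad. Sci. USA {\bf 72}, 780--783 (1975).

\bibitem{gc17} T. Gan, M. Cameron: A graph-algorithmic approach for the
study of metastability in Markov chains. J. Nonlinear Sci. {\bf 27},
927--972 (2017).

\bibitem{hj13} R. A. Horn, C. R. Johnson: {\it Matrix Analysis}, second
edition. Cambridge University Press, 2013.

\bibitem{ks26} D. Kim, I. Seo: Gamma expansions of level two large
deviation rate functionals for metastable diffusions. arXiv:2610.22117
(2026).

\bibitem{kl24} S. Kim, C. Landim: $\Gamma$-expansion of the
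measure-current large deviations rate functional of non-reversible
finite-state Markov chains. arXiv:2412.13515 (2024).

\bibitem{k26} M. Koresski: Vanishing-noise asymptotics for
Donsker--Varadhan rate functions on the circle. arXiv:2609.30113
(2026).

\bibitem{l23} C. Landim: Metastability from the large deviations point
of view: a $\Gamma$-expansion of the level two large deviations rate
functional of non-reversible finite-state Markov chains. Stochastic
Process. Appl. {\bf 165}, 275--315 (2023). arXiv:2209.11532.

\bibitem{llm18} C. Landim, M. Loulakis, M. Mourragui: Metastable Markov
chains: from the convergence of the trace to the convergence of the
finite-dimensional distributions. Electron. J. Probab. {\bf 23}, paper
95 (2018).

\bibitem{lms25} C. Landim, D. Marcondes, I. Seo: A resolvent approach
to metastability. J. Eur. Math. Soc. {\bf 27}, 1563--1618 (2025).

\bibitem{lm26} C. Landim, C. Maura: Full $\Gamma$-expansion for the
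level-two large deviation rate functionals of non-reversible
one-dimensional diffusions with periodic boundary
conditions. arXiv:2606.17859 (2026).

\bibitem{lx16} C. Landim, T. Xu: Metastability of finite state Markov
chains: a recursive procedure to identify slow variables for model
reduction. ALEA Lat. Am. J. Probab. Math. Stat. {\bf 13}, 725--751
(2016).

\bibitem{r70} R. T. Rockafellar: {\it Convex Analysis}. Princeton
University Press, 1970.

\bibitem{s58} M. Sion: On general minimax theorems. Pacific
J. Math. {\bf 8}, 171--176 (1958).

\bibitem{w72} A. D. Wentzell: On the asymptotics of eigenvalues of
matrices with elements of order
$\exp\{-V_{ij}/(2\varepsilon^2)\}$. Soviet Math. Dokl. {\bf 13}, 65--68
(1972).

\bibitem{w66} R. A. Wijsman: Convergence of sequences of convex sets,
cones and functions, II. Trans. Amer. Math. Soc. {\bf 123}, 32--45
(1966).

\end{thebibliography}

\end{document}
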